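\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oG}{\overline{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rarefaction wave limit for the Landau equation]{A short proof of the small Knudsen convergence to rarefaction wave for the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Duan, Yang and Yu that solutions of the Landau equation with very soft potentials converge to a rarefaction wave, globally in time away from $t=0$, at the rate $\epsilon^{\frac35-\frac25a}|\ln\epsilon|$ for $a\in[\frac23,1]$. In units of the mean free path only one parameter remains. All energy estimates then come from one linear system, and a compensating function replaces the reduction to a Navier-Stokes-type system. The energy inequality of their theorem is obtained in full for $a\geq\frac9{11}$, and for every $a$ for the terms without time derivatives. For $a<\frac9{11}$ we show that the time derivatives violate that inequality already at $t=0$, and we prove the sharp bound.
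\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\thispagestyle{empty}

\section{Introduction}

The Landau equation describes a plasma in which grazing collisions dominate. Its theory near a global Maxwellian rests on the work of Degond-Lemou \cite{DL}, Guo \cite{Guo} and Strain-Guo \cite{SG}. Near the local Maxwellian of a rarefaction wave, the large time behavior was found by Duan-Yu \cite{DY} and the hydrodynamic limit by Duan-Yang-Yu \cite{DYY}. The purpose of this paper is to reach the latter result by a shorter route.

\subsection{Problem}
The equation is
\begin{equation}\label{landau}
\partial_tF+v_1\partial_xF=\frac1\epsilon Q(F,F),\qquad t>0,\ x\in\R,\ v\in\R^3,
\end{equation}
with Knudsen number $\epsilon>0$ and collision operator
\begin{gather*}
Q(F_1,F_2)=\nabla_v\cdot\big\{(\phi*F_1)\nabla_vF_2-(\phi*\nabla_vF_1)F_2\big\},\\
\phi(v)=|v|^{\gamma+2}\Big(I-\frac{v\otimes v}{|v|^2}\Big),\qquad -3\leq\gamma<-2 .
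\end{gather*}
The Coulomb case is $\gamma=-3$. With the gas constant $R=\frac23$, the formal limit as $\epsilon\to0$ is the Euler system for $U=(\rho,u,\theta)$, which for smooth flows reads
\begin{equation}\label{euler}
\rho_t+(\rho u_1)_x=0,\quad \rho(u_t+u_1u_x)+(R\rho\theta)_x(1,0,0)=0,\quad \theta_t+u_1\theta_x+\tfrac23\theta u_{1x}=0 .
\end{equation}

\subsection{Macro-micro decomposition}
Let
\[
M_U=\frac{\rho}{(2\pi R\theta)^{3/2}}e^{-|\xi|^2/2},\qquad \xi=\frac{v-u}{\sqrt{R\theta}},
\]
and put $U_*=(1,0,\frac32)$, $\mu=M_{U_*}$. A function of $v$ is \emph{microscopic} if it is orthogonal to $1$, $v$ and $|v|^2$. Following \cite{LY,LYY}, we write $F=M+G$, where $M=M_{U(t,x)}$ and $G$ is microscopic. We set $L_Mh=Q(M,h)+Q(h,M)$ and denote by $L_M^{-1}$ its inverse on microscopic functions.

\subsection{Rarefaction wave and its smooth approximation}
Fix $U_-$ with $u_{2-}=u_{3-}=0$. On the 3-rarefaction curve through $U_-$, the quantities $\theta\rho^{-2/3}$, $u_1-\sqrt{10\theta}$, $u_2$ and $u_3$ are constant. We parametrize this curve as $\mathcal U(\omega)$ by the characteristic speed $\omega=u_1+\frac13\sqrt{10\theta}$. Let $U_\pm=\mathcal U(\omega_\pm)$ with $\omega_-<\omega_+$, and let $\delta_r=|U_+-U_-|$. The Riemann solution joining these states is
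\[
U^R(x/t)=\mathcal U(\omega^R(x/t)),\qquad \omega^R(s)=\min\{\max\{s,\omega_-\},\omega_+\}.
\]
As in \cite{MN,Xin}, it is approximated by the smooth solution $\bar U=(\bar\rho,\bar u,\bar\theta)=\mathcal U(\omega(t,x))$ of \eqref{euler}, where
\begin{equation}\label{burgers}
\omega_t+\omega\omega_x=0,\qquad \omega(0,x)=\omega_0(x)=\frac{\omega_++\omega_-}2+\frac{\omega_+-\omega_-}2\tanh\frac x\delta .
\end{equation}
We put $\oM=M_{\bar U}$ and $\eta_0=\sup_{t,x}|\bar U-U_*|$. Note that $\delta_r\leq2\eta_0$.

\subsection{Main result}
The functionals $\mathcal E_2$ and $\mathcal D_2$ below are those of \cite{DYY}. They are written in the variables $(\tau,y)=\epsilon^{-a}(t,x)$ and are recalled in \eqref{E2}.

\begin{theorem}\label{thm}
Let $-3\leq\gamma<-2$. There are constants $\overline\eta_0,\epsilon_0,c,C>0$, depending only on $\gamma$, with the following property. Let $\eta_0<\overline\eta_0$, $0<\epsilon<\epsilon_0$, $\frac23\leq a\leq1$, $0<k\leq1$ and $\delta=\frac1k\epsilon^{\frac35-\frac25a}$. Then \eqref{landau} has a global solution $F\geq0$ with
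\begin{equation}\label{data}
F(0,x,v)=\oM(0,x,v),
\end{equation}
and this solution has the following properties.
\begin{itemize}
\item[(a)] One has
\begin{equation}\label{thma}
\sup_{\tau\geq0}\mathcal E_2(\tau)+\int_0^\infty\mathcal D_2(\tau)\,d\tau\leq Ck^{\frac12}\epsilon^{\frac65-\frac45a}+Ck\epsilon^{\frac75a-\frac35}.
\end{equation}
The last term can be omitted if $a\geq\frac9{11}$. It can be omitted for every $a$ if only the terms of $\mathcal E_2$ and $\mathcal D_2$ without $\tau$-derivatives are kept.
\item[(b)] For each $l>0$ there is $C_{l,k}$, independent of $\epsilon$, such that
\begin{equation}\label{thmb}
\sup_{t\geq l}\Big\|\frac{F-M_{U^R(x/t)}}{\sqrt\mu}\Big\|_{L^\infty_xL^2_v}\leq C_{l,k}\,\epsilon^{\frac35-\frac25a}|\ln\epsilon| .
\end{equation}
\item[(c)] One has $\mathcal E_2(0)\geq c\,\delta_r^2\,k\epsilon^{\frac75a-\frac35}$.
\end{itemize}
\end{theorem}

\begin{remark}
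Theorem 1.1 of \cite{DYY}, in the arXiv version to which we refer throughout, asserts for a small $k$ the rate \eqref{thmb} and the bound $Ck^{\frac16}\epsilon^{\frac65-\frac45a}$ for the left side of \eqref{thma}. Parts (a) and (b) contain this statement for $a\geq\frac9{11}$, and they contain the rate for all $a$.

For $a<\frac9{11}$ one has $\frac75a-\frac35<\frac65-\frac45a$, so by (c) the printed energy bound is false. The cause is an initial layer: $\partial_tG(0)$ has the size of $\partial_x\bar U(0)$, and the inequality $\mathcal E_2(0)\leq\epsilon$ used in \cite[(3.2)]{DYY} does not hold. In this range (a) and (c) give the exact order in $\epsilon$ of the left side of \eqref{thma}, and the printed bound remains true for the terms without $\tau$-derivatives.
\end{remark}

\begin{remark}
In \cite{DYY} the datum is displayed with the argument $x/\epsilon^a$, the profile being regarded as a function of $y$; see (3.1) there. This is \eqref{data}. A further compression of the profile is excluded by the energy bound itself, which forces $U(0)-\bar U(0)\to0$ uniformly.
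\end{remark}

\subsection{Relevant literature}
Xin \cite{Xin} proved the zero dissipation limit to rarefaction waves for the Navier-Stokes equations. For the cutoff Boltzmann equation, the stability of these waves is due to Liu-Yang-Yu-Zhao \cite{LYYZ}. The hydrodynamic limit is due to Xin-Zeng \cite{XZ}, with a better rate by Li \cite{Li}. Riemann solutions containing shocks are treated in \cite{HWWY,CKK}.

For the Landau equation the closest work is \cite{DYY}, which builds on \cite{DY}. There the microscopic equation is inverted and substituted into the conservation laws, and the resulting Navier-Stokes-type system is estimated equation by equation. The same reduction is used in the recent papers of Wang-Xu-Yang-Zhong \cite{WXYZ} on the Vlasov-Maxwell-Landau system and of Duan-Huang-Li-Xu \cite{DHLX} on entropy waves.

\subsection{Main strategy of the proof}
The proof differs from that of \cite{DYY} in three ways.

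First, we scale to $\epsilon=1$. The only parameter left is the width $\Lambda=\delta/\epsilon$ of the profile. We show that the energy is $O(\Lambda^{-1/2})$ and that the energy of the space derivatives is $O(\Lambda^{-3/2})$. The numbers $a$ and $k$ enter only when we scale back.

Second, the first Chapman-Enskog correction is evaluated at $\bar U$ instead of $U$. It is then a given function and costs no derivative of the unknown. The perturbation and all its derivatives solve one linear system, \eqref{lin}, whose source is estimated once.

Third, we never invert the microscopic equation. The leading coupling terms of the fluid and kinetic energy identities cancel. An explicit finite rank operator then supplies the dissipation of all five fluid variables together.

The tools have earlier sources. Subtracting a correction from $G$ and using the relative entropy at lowest order come from \cite{LYYZ}. Measuring $G$ against the fixed $\mu$, and estimating the full distribution at top order, follow \cite{DY,DYY}. Compensating functions are due to Shizuta and Kawashima \cite{SK,Ka}, and were applied to kinetic shock profiles in \cite{MZ,ABN}. Our entropy weight $\bar\theta^2$ is a variant of the customary weight $\bar\theta$; see also \cite{CFK} for weighted relative entropies of rarefactions. We quote only standard facts on the linearized collision operator, all listed in Lemma \ref{lem:quoted}. No estimate proved in \cite{DYY} is used.

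\subsection{Organization of the paper}
Section \ref{sec2} derives the perturbation equation and fixes the norms. Section \ref{sec3} contains the a priori estimates, and Section \ref{sec4} deduces Theorem \ref{thm}. The profile, the collision operator and the local solution are treated in the appendix, Section \ref{sec5}.

\section{Reformulation of the problem}\label{sec2}

\subsection{Scaling and reformulation}
Let $\hat A(\xi)=\frac12(|\xi|^2-5)\xi_1$ and $\hat B(\xi)=\xi_1^2-\frac13|\xi|^2$. In the original variables, the perturbation $(\tU,f)$ of \cite{DYY} is defined by
\begin{equation}\label{Gbar}
\begin{gathered}
\tU=U-\bar U,\qquad F=M+\oG+\sqrt\mu f,\\
\oG=\epsilon L_M^{-1}\Big\{\Big(\bar u_{1x}\hat B(\xi)+\sqrt{R/\theta}\,\bar\theta_x\hat A(\xi)\Big)M\Big\}.
\end{gathered}
\end{equation}

From now on we rename $(t/\epsilon,x/\epsilon)$ as $(t,x)$. This replaces $\epsilon$ by $1$ in \eqref{landau} and \eqref{Gbar}, and $\delta$ by $\Lambda$ in \eqref{burgers}, where
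\begin{equation}\label{scale}
\Lambda=\frac\delta\epsilon=\frac1k\epsilon^{-\frac25(1+a)}\geq\epsilon^{-\frac23},\qquad (\tau,y)=\kappa(t,x),\qquad \kappa=\epsilon^{1-a}.
\end{equation}
Put $D=\partial_t+v_1\partial_x$. Let $x_0$ be the foot of the characteristic, so that $x=x_0+t\omega_0(x_0)$, and set
\[
J=1+t\omega_0'(x_0),\qquad p=\omega_x=\frac{\omega_0'(x_0)}J,\qquad q=\frac p{\Lambda J}.
\]
By Lemma \ref{lem:profile}, $0<p\lesssim\Lambda^{-1}$, and $q$ bounds $p^2$ and the derivatives of $p$. Along the rarefaction curve, $\bar u_{1x}=\frac34p$ and $\sqrt{R/\bar\theta}\,\bar\theta_x=\frac2{\sqrt{15}}\bar u_{1x}$. With $\bar\xi=(v-\bar u)/\sqrt{R\bar\theta}$, the Euler equations therefore give
\begin{equation}\label{DM}
D\ln\oM=\bar u_{1x}\Big(\hat B+\frac2{\sqrt{15}}\hat A\Big)(\bar\xi),\qquad
D\ln\bar\theta=\bar u_{1x}\Big(\frac2{\sqrt{15}}\bar\xi_1-\frac23\Big).
\end{equation}

Define
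\[
\Gamma(h_1,h_2)=\mu^{-\frac12}Q(\sqrt\mu h_1,\sqrt\mu h_2),\qquad Lh=\Gamma(\sqrt\mu,h)+\Gamma(h,\sqrt\mu).
\]
Let $P$ be the orthogonal projection of $L^2_v$ onto $\ker L=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$. Write $m=m(U)=M_U/\sqrt\mu$, $m'=\partial_Um$ and $m_*'=m'(U_*)$. The map $m_*':\R^5\to\ker L$ is an isomorphism. Our unknown $g$ is defined by
\begin{equation}\label{ansatz}
\frac F{\sqrt\mu}=m+\bar g+g,\qquad \bar g=\mu^{-\frac12}L_{\oM}^{-1}D\oM,\qquad P\bar g=Pg=0 .
\end{equation}

By translation and dilation in $v$,
\[
L_M^{-1}\{\hat A(\xi)M\}=(R\theta)^{-\frac{\gamma+3}2}\big(L_\mu^{-1}\{\hat A\mu\}\big)(\xi),
\]
and likewise for $\hat B$. Hence Lemma \ref{lem:quoted}(iv) shows that $\oG/\sqrt\mu=p\,b(\tU,\omega)$, where $b$ is smooth for small $\tU$ and takes values in the Schwartz class in $v$. By \eqref{DM}, $\bar g=p\,b(0,\omega)$. For Schwartz-valued functions such as $m$, $m'$ and $b$, the symbol $O(\cdot)$ will refer to every Schwartz seminorm.

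Insert \eqref{ansatz} into the equation and use $\Gamma(m,m)=0$. This gives
\begin{equation}\label{pert}
m'D\tU+Dg-\cL g=\mathcal R+\Gamma(g,g),
\end{equation}
where $m'DV$ means $m'V_t+v_1m'V_x$, and
\begin{align*}
\cL h&=\Gamma(m+\bar g,h)+\Gamma(h,m+\bar g),\\
\mathcal R&=\big\{\Gamma(m,\bar g)+\Gamma(\bar g,m)-m'D\bar U\big\}+\big\{\Gamma(\bar g,\bar g)-D\bar g\big\}.
\end{align*}
The conservation laws give $P\cL=0$ and $P\Gamma(g,g)=0$.

The first brace in $\mathcal R$ vanishes at $\tU=0$, by the choice of $\bar g$. So it has the form $p\Psi(\tU,\omega)$ with $\Psi$ smooth and $\Psi(0,\omega)=0$. The difference $f-g$ has the same form. Let $\partial=(\partial_t,\partial_x)$. As long as $\partial\tU$ is bounded, the chain rule and Lemma \ref{lem:profile}(i) give for any such function
\begin{equation}\label{Psi}
p\Psi=O(p|\tU|),\qquad \partial^n(p\Psi)=\Lambda^{-1}O\big(p|\tU|+|\partial\tU|+|\partial^n\tU|\big),\quad n=1,2 .
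\end{equation}
By the same lemma, the second brace satisfies
\begin{equation}\label{R0}
\partial^n\{\Gamma(\bar g,\bar g)-D\bar g\}=O(\Lambda^{-n}q),\qquad n=0,1,2 .
\end{equation}

\subsection{Notations and norms}
Constants $c$, $C$ and those implicit in $\lesssim$, $\approx$, $O(\cdot)$ depend only on $\gamma$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and norm of $L^2_v$, and $(\cdot,\cdot)$ for the inner product of $L^2_{x,v}$. Let $\partial_\beta=\partial_v^\beta$, $w=\langle v\rangle^{\gamma+2}$, $\sigma=\phi*\mu$, and
\[
|h|_{\sigma,\ell}^2=\int w^{2\ell}\Big(\sigma\nabla_vh\cdot\nabla_vh+\frac14(\sigma v\cdot v)h^2\Big)dv .
\]
For $j=0,1,2$ we use the energy, dissipation and source norms
\begin{gather*}
|h|_{X_j}^2=\sum_{|\beta|\leq j}|w^{|\beta|}\partial_\beta h|^2,\qquad
|h|_{Y_j}^2=\sum_{|\beta|\leq j}|\partial_\beta h|_{\sigma,|\beta|}^2,\\
|S|_{Z_j}=\sum_{|\beta|\leq j}\sup_{|h|_{\sigma,|\beta|}\leq1}\langle\partial_\beta S,w^{2|\beta|}h\rangle ,
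\end{gather*}
and abbreviate $|\cdot|_\sigma=|\cdot|_{Y_0}$ and $|\cdot|_*=|\cdot|_{Z_0}$. A Schwartz function paired with $h$ is bounded by $C|h|_\sigma$, and paired with $S$ by $C|S|_*$. The symbol $\|\cdot\|$ denotes a further $L^2$ norm in $x$, and $\nn{\cdot}$ a further $L^2$ norm in $(t,x)\in(0,T)\times\R$.

The functionals of \cite{DYY} are
\begin{equation}\label{E2}
\begin{aligned}
\mathcal E_2&=\sum_{|\alpha|\leq2}\lambda_\alpha\big(\|\partial^\alpha\tU\|^2+\|\partial^\alpha f\|_{X_{2-|\alpha|}}^2\big),\\
\mathcal D_2&=\kappa\sum_{1\leq|\alpha|\leq2}\|\partial^\alpha\tU\|^2+\kappa^{-1}\sum_{|\alpha|\leq2}\lambda_\alpha\|\partial^\alpha f\|_{Y_{2-|\alpha|}}^2 .
\end{aligned}
\end{equation}
Here $\lambda_\alpha=1$ for $|\alpha|\leq1$ and $\lambda_\alpha=\kappa^2$ for $|\alpha|=2$. In this formula only, $\partial^\alpha=\partial_\tau^{\alpha_1}\partial_y^{\alpha_2}$ and the norms are taken in $y$.

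We work instead with functionals free of parameters. Let $\nabla$ stand for either $\partial_x$ or $\partial=(\partial_t,\partial_x)$; both choices are treated at once. Put
\begin{align*}
E_\nabla(t)&=\sum_{n=1}^2\big(\|\nabla^n\tU\|^2+\|\nabla^ng\|_{X_{2-n}}^2\big),\qquad E(t)=\|\tU\|^2+\|g\|_{X_2}^2+E_\partial(t),\\
N_\nabla&=\sup_{[0,T]}E_\nabla+\nn{\nabla^2\tU}^2+\sum_{n=1}^2\nn{\nabla^ng}_{Y_{2-n}}^2,\\
N&=\sup_{[0,T]}\big(\|\tU\|^2+\|g\|_{X_2}^2\big)+\nn{\sqrt p\,\tU}^2+\nn{\partial\tU}^2+\nn{g}_{Y_2}^2+N_\partial .
\end{align*}

\section{A priori estimates}\label{sec3}

In this section we consider a solution on $[0,T]$ such that
\begin{equation}\label{apriori}
N\leq\eta^2,\qquad \eta_0+\Lambda^{-1}\leq\eta,
\end{equation}
where $\eta$ is a small constant depending only on $\gamma$. The energy identities below are justified for $N<\infty$ by mollifying in $x$ and cutting off in $v$. The inequality $\|\cdot\|_{L^\infty_x}^2\leq2\|\cdot\|\,\|\partial_x\cdot\|$ and Lemma \ref{lem:gamma} give
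\begin{equation}\label{small}
|U-U_*|+|\partial U|\lesssim\eta,\qquad m'-m'_*=O(\eta),\qquad |(\cL-L)h|_{Z_j}\lesssim\eta|h|_{Y_j}.
\end{equation}

\subsection{The linear system}
For $|\alpha|\leq2$, the pair $(V,h)=\partial^\alpha(\tU,g)$ solves
\begin{equation}\label{lin}
m'DV+Dh-\cL h=S,\qquad Ph=0,
\end{equation}
with source
\[
S=S_\alpha=\partial^\alpha\mathcal R+\partial^\alpha\Gamma(g,g)+[\partial^\alpha,\cL]g-[\partial^\alpha,m']D\tU .
\]
We abbreviate
\[
B_\nabla=\eta N_\nabla+\Lambda^{-1}N+\Lambda^{-2}.
\]

\begin{lemma}\label{lem:source}
One has $\nn{S_0}_{Z_2}^2\lesssim\eta N+\Lambda^{-2}$. If $\partial^\alpha$ is a component of $\nabla^n$ with $n=1,2$, then
\begin{equation}\label{source}
\nn{S_\alpha}_{Z_{2-n}}^2\lesssim\eta B_\nabla .
\end{equation}
If $n=1$, then also
\begin{equation}\label{PS}
|PS_\alpha|\lesssim\Lambda^{-1}\big(q+p|\tU|+|\partial\tU|\big)+|\nabla\tU||\partial\tU| .
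\end{equation}
\end{lemma}

\begin{proof}
Set
\[
\mathfrak e=\sum_{i=1}^2\big(|\nabla^i\tU|+|\nabla^ig|_{X_{2-i}}\big),\qquad
\mathfrak d=|\partial\tU|+|g|_{Y_1}+|\partial g|_\sigma .
\]
By the definitions, the Sobolev inequality and Lemma \ref{lem:profile},
\begin{gather*}
\|\mathfrak e\|_{L^\infty_tL^2_x}^2+\sup_{t,x}|\nabla\tU|^2\lesssim N_\nabla,\qquad
\nn{\mathfrak d}^2+\|\mathfrak d\|_{L^2_tL^\infty_x}^2+\sup_{t,x}|g|_{X_1}^2\lesssim N,\\
\nn{p\tU}^2\lesssim\Lambda^{-1}N,\qquad \nn{q}^2\lesssim\Lambda^{-2}.
\end{gather*}
Lemma \ref{lem:gamma}, \eqref{Psi} and \eqref{R0} give
\[
|S_0|_{Z_2}\lesssim q+p|\tU|+|g|_{X_1}|g|_{Y_2}+|g|_{X_2}\mathfrak d,
\]
which proves the first claim.

Let $n=1,2$. The first $\nabla$-derivatives of $m$, $m'$ and $\bar g$ are $O(\Lambda^{-1}+|\nabla\tU|)$, and the second ones are $O(\Lambda^{-1}+\mathfrak e)$. Consider the terms of $\partial^\alpha\Gamma(g,g)$ and $[\partial^\alpha,\cL]g$ in the norm $Z_{2-n}$. If a derivative $\nabla$ falls on the first copy of $g$ or on a coefficient, then the remaining factor $g$ carries at most one derivative in $(t,x,v)$, so it is bounded by $\mathfrak d$. The only other term is $\Gamma(g,\partial^\alpha g)$. Adding the contributions of $\mathcal R$ and $[\partial^\alpha,m']D\tU$, we obtain
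\[
|S_\alpha|_{Z_{2-n}}\lesssim(\Lambda^{-1}+\mathfrak e)\mathfrak d+|g|_{X_1}|\nabla^ng|_{Y_{2-n}}
+(\Lambda^{-1}+|\nabla\tU|)|\partial^2\tU|+\Lambda^{-1}(q+p|\tU|).
\]
Therefore $\nn{S_\alpha}_{Z_{2-n}}^2\lesssim(\Lambda^{-2}+N_\nabla)N+\Lambda^{-4}\leq\eta B_\nabla$.

Finally, $P$ annihilates the two collision terms in $S_\alpha$. For $n=1$ this leaves $PS_\alpha=P\partial^\alpha\mathcal R-P(\partial^\alpha m')D\tU$, and \eqref{PS} follows from \eqref{Psi} and \eqref{R0}.
\end{proof}

Apply $P$ to \eqref{lin}. Since $Pm':\R^5\to\ker L$ is invertible, we get
\begin{equation}\label{Vt}
|V_t|\lesssim|V_x|+|h_x|_\sigma+|S|_* .
\end{equation}
Freezing the coefficients of \eqref{lin} at $U_*$ and using \eqref{small} and \eqref{Vt}, we find
\begin{equation}\label{frozen}
D(m_*'V+h)=Lh+S',\qquad |S'|_{Z_j}\lesssim|S|_{Z_j}+\eta\big(|h|_{Y_j}+|V_x|+|h_x|_\sigma\big).
\end{equation}
The next lemma provides the dissipation. It will be used for $|\alpha|\leq1$.

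\begin{lemma}\label{lem:kaw}
There is a functional $\mathcal I$ with
\[
\big|\mathcal I-\tfrac12\|h\|^2\big|\lesssim(\|V\|+\|h\|)(\|V_x\|+\|h_x\|)
\]
such that solutions of \eqref{lin} satisfy
\begin{equation}\label{kaw}
\frac{d\mathcal I}{dt}+c\big(\|V_x\|^2+\|h\|_\sigma^2\big)+(v_1m_*'V_x,h)\leq C\big(\|h_x\|_\sigma^2+\|S\|_*^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $e_0=\sqrt\mu$ and $e_1=v_1\sqrt\mu$. The operator
\[
K=Pv_1-v_1P+\nu_0\big(\langle e_1,\cdot\rangle e_0-\langle e_0,\cdot\rangle e_1\big)
\]
is skew-symmetric, has finite rank, and has a Schwartz kernel. For $e\in\ker L$,
\[
\langle Kv_1e,e\rangle=|(I-P)v_1e|^2+\nu_0\big(\langle v_1e_1,e\rangle\langle e_0,e\rangle-\langle e_1,e\rangle^2\big).
\]
The first term vanishes only on multiples of $e_0$, and there the bracket equals $|e|^2$. So the form is positive definite on $\ker L$ for a small fixed $\nu_0>0$.

Put $\varphi=m_*'V+h$. By skew-symmetry and \eqref{frozen},
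\begin{align*}
\frac12\frac d{dt}(K\varphi,\varphi_x)&=(K\varphi_t,\varphi_x)=-(Kv_1\varphi_x,\varphi_x)+(K(Lh+S'),\varphi_x)\\
&\leq-c\|V_x\|^2+C\big(\|h\|_\sigma^2+\|h_x\|_\sigma^2+\|S'\|_*^2\big).
\end{align*}
Testing \eqref{frozen} with $h$ and using the coercivity of $L$ gives
\[
\frac12\frac d{dt}\|h\|^2+c\|h\|_\sigma^2+(v_1m_*'V_x,h)\leq C\|S'\|_*^2 .
\]
Take $\mathcal I=\frac12\|h\|^2+\nu(K\varphi,\varphi_x)$ with a small fixed $\nu$. For small $\eta$, the terms $\eta(|h|_\sigma+|V_x|)$ in the bound for $S'$ are absorbed.
\end{proof}

\subsection{Lower order energy estimates}
Let
\[
H=M\ln(M/\oM)-M+\oM,\qquad \chi=(R\bar\theta)^2,\qquad \zeta=\chi\sqrt\mu\ln(M/\oM)\in\ker L .
\]
Then $\int\chi H\,dv\approx|\tU|^2$. Using $DH=DM\ln(M/\oM)-(M-\oM)D\ln\oM$ and \eqref{DM}, we obtain
\begin{equation}\label{entropy}
\frac d{dt}\iint\chi H\,dv\,dx+\int\chi\bar u_{1x}\mathcal Q\,dx=(Dm,\zeta),
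\end{equation}
where
\[
\mathcal Q=\int\Big\{(M-\oM)\Big(\hat B+\frac2{\sqrt{15}}\hat A\Big)(\bar\xi)+H\Big(\frac43-\frac4{\sqrt{15}}\bar\xi_1\Big)\Big\}dv .
\]

We claim that $\mathcal Q\geq c|\tU|^2$. Put $r=(\rho-\bar\rho)/\bar\rho$, $z=(u-\bar u)/\sqrt{R\bar\theta}$ and $s=(\theta-\bar\theta)/\bar\theta$. Under $M/\rho$, the variable $\bar\xi$ is Gaussian with mean $z$ and covariance $(1+s)I$. Moreover, $H=\frac12\oM\big(r+z\cdot\bar\xi+\frac s2(|\bar\xi|^2-3)\big)^2$ to second order. So, up to $O(|\tU|^3)$,
\begin{align*}
\int(M-\oM)\hat B\,dv&=\bar\rho\big(z_1^2-\tfrac13|z|^2\big),&\int(M-\oM)\hat A\,dv&=\tfrac52\bar\rho z_1s,\\
\int H\,dv&=\tfrac12\bar\rho\big(r^2+|z|^2+\tfrac32s^2\big),&\int\bar\xi_1H\,dv&=\bar\rho z_1(r+s).
\end{align*}
Consequently
\[
\mathcal Q/\bar\rho=z_1^2+\tfrac13|z|^2+\tfrac23r^2+s^2+\tfrac1{\sqrt{15}}z_1(s-4r)+O(|\tU|^3).
\]
The cross term is at most $z_1^2+\frac1{60}(s-4r)^2\leq z_1^2+\frac5{12}(\frac23r^2+s^2)$ in absolute value. This proves the claim.

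Since $\zeta\in\ker L$, the conservation laws give
\[
(Dm,\zeta)=-(v_1\bar g_x,\zeta)+(v_1g,\zeta_x).
\]
Here $\bar g_x=O(q)$, $\zeta=O(|\tU|)$, and $\zeta_x=m_*'\tU_x+O(\eta|\tU_x|+p|\tU|)$. Thus \eqref{entropy} becomes
\begin{multline*}
\frac d{dt}\iint\chi H\,dv\,dx+c\|\sqrt p\,\tU\|^2-(v_1m_*'\tU_x,g)\\
\leq C\sqrt\eta\big(\|\tU_x\|^2+\|g\|_\sigma^2+\|\sqrt p\,\tU\|^2\big)+C\int q|\tU|\,dx .
\end{multline*}
Add \eqref{kaw} for $(V,h)=(\tU,g)$. The coupling terms cancel, and the terms with $\sqrt\eta$ are absorbed. By Lemma \ref{lem:profile}(ii),
\[
\iint q|\tU|\,dx\,dt\leq\|q\|_{L^{4/3}_tL^1_x}\|\tU\|_{L^4_tL^\infty_x}
\lesssim\Lambda^{-\frac14}\sup_t\|\tU\|^{\frac12}\nn{\tU_x}^{\frac12}\lesssim\Lambda^{-\frac14}N^{\frac12}.
\]
Integrate in time, and use Lemma \ref{lem:source} for $S_0$ and \eqref{Vt} for $\tU_t$. The result is
\begin{multline}\label{low}
\sup_t\big(\|\tU\|^2+\|g\|^2\big)+\nn{\sqrt p\,\tU}^2+\nn{\partial\tU}^2+\nn{g}_\sigma^2\\
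\lesssim E(0)+N_\partial+\eta N+\Lambda^{-2}+\Lambda^{-\frac14}N^{\frac12}.
\end{multline}

\subsection{High order energy estimates}
Let first $(V,h)$ be a component of $\nabla^2(\tU,g)$. The function $\varphi=m'V+h$ satisfies
\[
D\varphi=(Dm')V+\cL h+S,\qquad |\varphi|\approx|V|+|h| .
\]
Since $P\cL=0$, \eqref{small} gives
\[
\langle\cL h,\varphi\rangle=\langle\cL h,h\rangle+\langle\cL h,(m'-m_*')V\rangle\leq-c|h|_\sigma^2+C\eta|h|_\sigma|V| .
\]
Also $Dm'=O(\eta)$. Testing with $\varphi$ therefore yields
\[
\frac d{dt}\|\varphi\|^2+c\|h\|_\sigma^2\leq C\eta\|V\|^2+C\eta^{-1}\|S\|_*^2 .
\]
By \eqref{source} and $\nn{V}^2\leq N_\nabla$, we conclude that
\begin{equation}\label{top}
\sup_t\big(\|\nabla^2\tU\|^2+\|\nabla^2g\|^2\big)+\nn{\nabla^2g}_\sigma^2\lesssim E_\nabla(0)+B_\nabla .
\end{equation}

Now let $(V,h)$ be a component of $\nabla(\tU,g)$. We test \eqref{lin} with
\[
\Sigma V\in\ker L,\qquad \Sigma=\sqrt\mu\,\partial_U\ln M=m_*'+O(\eta).
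\]
The terms $h_t$ and $\cL h$ drop out. The term $m'DV$ gives $(A_0V_t+A_1V_x)\cdot V$, where the matrices
\[
A_i=\int v_1^iM\,\partial_U\ln M\otimes\partial_U\ln M\,dv,\qquad i=0,1,
\]
are symmetric and $A_0$ is positive definite. Integrating $v_1h_x$ by parts, and using
\[
|U_x||V||h|_\sigma\lesssim\eta|h|_\sigma^2+|U_x||V|^2,
\]
we arrive at
\begin{multline}\label{sym}
\frac12\frac d{dt}\int A_0V\cdot V\,dx-(v_1m_*'V_x,h)\\
\leq C\eta\big(\|V_x\|^2+\|h\|_\sigma^2\big)+C\int\big(|\partial U||V|+|PS|\big)|V|\,dx .
\end{multline}
By \eqref{PS} and $|\partial U|\lesssim\Lambda^{-1}+|\partial\tU|$, the time integral of the last term is at most
\[
C\Lambda^{-1}(N+\Lambda^{-2})+C\nn{\partial\tU}\,\|\nabla\tU\|_{L^4_{t,x}}^2\lesssim B_\nabla+(NN_\nabla)^{\frac34}.
\]
Here we used
\[
\|\nabla\tU\|_{L^4_{t,x}}^4\lesssim\sup_t\|\nabla\tU\|^2\,\nn{\nabla\tU}\,\nn{\partial_x\nabla\tU}\lesssim N^{\frac12}N_\nabla^{\frac32}.
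\]
Add \eqref{kaw} to \eqref{sym}, so that the coupling terms cancel again, and integrate in time. The quantities $\sup_t(\|V_x\|^2+\|h_x\|^2)$ and $\nn{h_x}_\sigma^2$ are bounded by \eqref{top}, and $V_t$ is bounded by \eqref{Vt}. Hence
\begin{equation}\label{mid}
\sup_t\big(\|\nabla\tU\|^2+\|\nabla g\|^2\big)+\nn{\nabla^2\tU}^2+\nn{\nabla g}_\sigma^2
\lesssim E_\nabla(0)+B_\nabla+(NN_\nabla)^{\frac34}.
\end{equation}

\subsection{Weighted energy estimates}\label{sec:weighted}
Let $j=1$ or $2$. Apply $\partial_\beta$ to \eqref{frozen}, test with $w^{2|\beta|}\partial_\beta h$, and sum over $1\leq|\beta|\leq j$. The collision term is handled by Lemma \ref{lem:quoted}(iii), and $m_*'DV$ by \eqref{Vt}. By Lemma \ref{lem:quoted}(i), the commutator with $v_1\partial_x$ is bounded by
\[
C\big|w^{|\beta|-\frac12}\partial_{\beta-(1,0,0)}h_x\big|\,\big|w^{|\beta|+\frac12}\partial_\beta h\big|\lesssim|h_x|_{Y_{j-1}}|h|_{Y_j}.
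\]
After integration in time,
\begin{multline}\label{weighted}
\sup_t\|h\|_{X_j}^2+\nn{h}_{Y_j}^2\\
\lesssim\|h(0)\|_{X_j}^2+\sup_t\|h\|^2+\nn{h}_\sigma^2+\nn{h_x}_{Y_{j-1}}^2+\nn{V_x}^2+\nn{S}_{Z_j}^2 .
\end{multline}

\section{Stability and convergence rate}\label{sec4}

\noindent{\it Proof of Theorem \ref{thm}.}

\smallskip
\noindent{\it Step 1. Closing the estimates.}
Assume \eqref{apriori}. Take $j=1$ and $(V,h)=\nabla(\tU,g)$ in \eqref{weighted}, and combine with \eqref{source}, \eqref{top} and \eqref{mid}. This gives $N_\nabla\lesssim E_\nabla(0)+B_\nabla+(NN_\nabla)^{3/4}$. For small $\eta$, Young's inequality yields
\begin{equation}\label{main1}
N_\nabla\lesssim E_\nabla(0)+\Lambda^{-1}N+N^3+\Lambda^{-2}.
\end{equation}
Next take $j=2$ and $(V,h)=(\tU,g)$ in \eqref{weighted}. With \eqref{low}, and \eqref{main1} for $\nabla=\partial$, we get $N\lesssim E(0)+\eta N+\Lambda^{-2}+\Lambda^{-1/4}N^{1/2}$. We now fix $\eta$ so small that this implies
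\begin{equation}\label{main2}
N\lesssim E(0)+\Lambda^{-\frac12}.
\end{equation}

\smallskip
\noindent{\it Step 2. Global existence.}
Let $\psi=(F-\oM)/\sqrt\mu$, so that
\[
\psi=m(\bar U+\tU)-m(\bar U)+\bar g+g,\qquad P\psi=Pm(\bar U+\tU)-Pm(\bar U).
\]
Let $I$ be a time interval of length one, let $N(I)$ be the functional $N$ computed on $I$, and let $\cX(I)$ be the space in Lemma \ref{lem:local}. The map $U\mapsto Pm(U)$ is a diffeomorphism near $U_*$, and $\|p\|^2\lesssim\Lambda^{-1}$. So the chain rule gives
\[
N(I)+\Lambda^{-1}\approx\|\psi\|_{\cX(I)}^2+\Lambda^{-1}
\]
whenever either side is small.

Take $\overline\eta_0$ and $\epsilon_0$ small, so that $\Lambda$ is large by \eqref{scale}. Lemma \ref{lem:local} gives a solution on $[0,1]$ with $N\lesssim\Lambda^{-1}$. In particular $E(0)\lesssim\Lambda^{-1}$, and \eqref{main2} takes the form $N\leq C_0\Lambda^{-1/2}$. Suppose that this bound holds on $[0,n]$. By Lemma \ref{lem:local}, the solution extends to $[0,n+1]$ with $N\leq CC_0\Lambda^{-1/2}\leq\eta^2$. Then \eqref{main2} restores the constant $C_0$. By induction the solution is global, and it is nonnegative by the same lemma.

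At $t=0$ we have $\tU=0$ and $g=-\bar g$, so $E_{\partial_x}(0)\lesssim\|q(0)\|^2\lesssim\Lambda^{-3}$. Now \eqref{main1} gives, with $T=\infty$,
\begin{equation}\label{final}
N\lesssim\Lambda^{-\frac12},\qquad N_{\partial_x}\lesssim\Lambda^{-\frac32},\qquad N_\partial\lesssim\Lambda^{-1}.
\end{equation}

\smallskip
\noindent{\it Step 3. Proof of (a).}
Apply \eqref{Psi} to $f-g$. It shows that replacing $g$ by $f$ changes $N^{1/2}$ and $N_\nabla^{1/2}$ by $O(\Lambda^{-1/2}N^{1/2})=O(\Lambda^{-3/4})$. So \eqref{final} also holds with $f$ in place of $g$.

A derivative of order $n$ in $(\tau,y)$ has squared $L^2_y$ norm equal to $\kappa^{1-2n}$ times the corresponding quantity in $(t,x)$, and $d\tau=\kappa\,dt$. Hence \eqref{E2} gives
\[
\sup_\tau\mathcal E_2+\int_0^\infty\mathcal D_2\,d\tau\lesssim\kappa N+\kappa^{-1}N_\partial\lesssim\kappa\Lambda^{-\frac12}+\kappa^{-1}\Lambda^{-1}.
\]
This is \eqref{thma}, because
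\[
\kappa\Lambda^{-\frac12}=k^{\frac12}\epsilon^{\frac65-\frac45a},\qquad \kappa^{-1}\Lambda^{-1}=k\epsilon^{\frac75a-\frac35}.
\]
For $a\geq\frac9{11}$ the second quantity is at most the first. For the terms without $\tau$-derivatives, $N_\partial$ may be replaced by $N_{\partial_x}$. Then the second quantity becomes $\kappa^{-1}\Lambda^{-3/2}$, which is at most $\kappa\Lambda^{-1/2}$ since $\kappa^{-2}\Lambda^{-1}=k\epsilon^{\frac{12}5a-\frac85}\leq1$ for $a\geq\frac23$.

\smallskip
\noindent{\it Step 4. Proof of (b).}
By the Sobolev inequality and \eqref{final},
\[
|\psi|\lesssim|\tU|+|g|+p\lesssim(NN_{\partial_x})^{\frac14}+\Lambda^{-1}\lesssim\Lambda^{-\frac12}\leq\epsilon^{\frac15(1+a)}\leq\epsilon^{\frac35-\frac25a}.
\]
In the original variables, Lemma \ref{lem:profile}(iii) gives for $t\geq l$
\[
|m(\bar U)-m(U^R)|\lesssim\frac\delta t\ln\Big(2+\frac t\delta\Big)\leq\frac\delta l\ln\Big(2+\frac l\delta\Big)\leq C_{l,k}\,\epsilon^{\frac35-\frac25a}|\ln\epsilon| .
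\]
Adding the two bounds proves \eqref{thmb}.

\smallskip
\noindent{\it Step 5. Proof of (c).}
At $t=0$ the collision term vanishes, so $\partial_tF=-v_1\partial_x\oM=\partial_t\oM-D\oM$. By \eqref{DM}, $D\oM$ is microscopic. Hence $\partial_tU=\partial_t\bar U$ and $\partial_tG=-D\oM$ at $t=0$, and therefore
\[
\partial_tf=-\mu^{-\frac12}D\oM-\partial_t\bar g\qquad\text{at }t=0 .
\]
By \eqref{DM} the first term has $L^2_v$ norm at least $cp$, while the second is $O(p/\Lambda)$. For large $\Lambda$ we obtain
\[
\mathcal E_2(0)\geq\kappa^{-1}\|\partial_tf(0)\|^2\geq c\kappa^{-1}\|\omega_0'\|^2=\frac{c(\omega_+-\omega_-)^2}{3\kappa\Lambda}.
\]
Since $\omega_+-\omega_-\approx\delta_r$, this is (c).\qed

\section{Appendix}\label{sec5}

We begin with the profile, in the scaled variables.

\begin{lemma}\label{lem:profile}
The following estimates hold.
\begin{itemize}
\item[(i)] One has $0<p\lesssim\Lambda^{-1}$, $p^2\lesssim q\leq p/\Lambda$ and $\|p(t)\|^2\lesssim\Lambda^{-1}$. For smooth $b$ and $1\leq|\alpha|\leq3$, one has $|\partial^\alpha(p\,b(\omega))|\leq C_b\Lambda^{1-|\alpha|}q$.
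\item[(ii)] On $(0,\infty)\times\R$, one has $\|q\|_{L^2_{t,x}}\lesssim\Lambda^{-1}$ and $\|q\|_{L^{4/3}_tL^1_x}\lesssim\Lambda^{-1/4}$.
\item[(iii)] One has $|\omega(t,x)-\omega^R(x/t)|\lesssim\frac\Lambda t\ln(2+\frac t\Lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first claims follow from $0<\omega_0'\lesssim\Lambda^{-1}$ and $\int p\,dx=\omega_+-\omega_-$. The bound $|\omega_0^{(j+1)}|\lesssim\Lambda^{-j}\omega_0'$ gives $|\partial_{x_0}^jJ|\lesssim\Lambda^{-j}J$ and $|\partial_{x_0}^j(pb)|\lesssim\Lambda^{-j}p$. Since $\partial_x=J^{-1}\partial_{x_0}$, we get $|\partial_x^j(pb)|\lesssim(\Lambda J)^{-j}p$. Time derivatives reduce to space derivatives through $\partial_t(pb)=-\partial_x(p\omega b)$.

(ii) We have $dx=J\,dx_0$. Integrating first in $t$,
\[
\iint q^2\,dx\,dt=\Lambda^{-2}\iint\frac{(\omega_0')^2}{J^3}\,dt\,dx_0=\frac{\omega_+-\omega_-}{2\Lambda^2}.
\]
By Minkowski's inequality,
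\[
\|q\|_{L^{4/3}_tL^1_x}\leq\Lambda^{-1}\int\omega_0'\|J^{-1}\|_{L^{4/3}_t}dx_0=3^{\frac34}\Lambda^{-1}\int(\omega_0')^{\frac14}dx_0\lesssim\Lambda^{-\frac14}.
\]

(iii) The difference equals $|\omega^R(\omega_0(x_0))-\omega^R(\omega_0(x_0)+x_0/t)|$. It is at most $|x_0|/t$. It is also at most the distance from $\omega_0(x_0)$ to the nearer of $\omega_\pm$, which is $O(e^{-2|x_0|/\Lambda})$. Use the first bound for $|x_0|\leq\Lambda\ln(2+t/\Lambda)$ and the second otherwise.
\end{proof}

Next we list the facts taken from the literature. Parts (i)--(iii) are in \cite[Section 2]{Guo}; see also \cite{DL,SG}. Part (iv) is the decay of the Burnett functions, \cite[Lemma 6.1]{DY}. We write $\Pi_v$ for the orthogonal projection onto $v^\perp$.

\begin{lemma}\label{lem:quoted}
Let $-3\leq\gamma<-2$.
\begin{itemize}
\item[(i)] One has $\sigma(v)z\cdot z\approx w(|\Pi_vz|^2+\langle v\rangle^{-2}|z|^2)$ for $z\in\R^3$, and $|w^{\ell+\frac12}h|\lesssim|h|_{\sigma,\ell}$ for $\ell=0,1,2$.
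\item[(ii)] The operator $L$ is symmetric, and $-\langle Lh,h\rangle\geq c|(I-P)h|_\sigma^2$.
\item[(iii)] For $1\leq|\beta|\leq2$ and every $\nu>0$,
\[
-\langle\partial_\beta Lh,w^{2|\beta|}\partial_\beta h\rangle\geq c|\partial_\beta h|_{\sigma,|\beta|}^2-\nu|h|_{Y_{|\beta|}}^2-C_\nu|h|_\sigma^2 .
\]
\item[(iv)] For every $\beta$, one has pointwise $|\partial_\beta L_\mu^{-1}(\hat A\mu)|+|\partial_\beta L_\mu^{-1}(\hat B\mu)|\leq C_\beta\,\mu^{3/4}$.
\end{itemize}
\end{lemma}

The trilinear estimate is also known, cf.~\cite[Proposition 1]{SZ}. We include a proof that covers our range of $\gamma$.

\begin{lemma}\label{lem:gamma}
For $j=0,1,2$,
\[
|\Gamma(h_1,h_2)|_{Z_j}\lesssim\sum_{i=0}^j\min\{|h_1|_{X_i},|h_1|_{Y_i}\}\,|h_2|_{Y_{j-i}} .
\]
\end{lemma}

\begin{proof}
We have
\[
\Gamma(h_1,h_2)=(\nabla_v-\tfrac v2)\cdot\big\{(\phi*\sqrt\mu h_1)(\nabla_v-\tfrac v2)h_2-(\operatorname{div}\phi*\sqrt\mu h_1)h_2\big\}.
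\]
Let $\ell=|\beta|\leq j$. After one integration by parts, $\langle\partial_\beta\Gamma(h_1,h_2),w^{2\ell}h_3\rangle$ is a sum of terms
\[
\int w^{2\ell}(\phi*F_1)z_2\cdot z_3\,dv\qquad\text{and}\qquad\int w^{2\ell}h_2'\,(\operatorname{div}\phi*F_1)\cdot z_3\,dv .
\]
Here $F_1=\partial_{\beta_1}(\sqrt\mu h_1)$, $h_2'=\partial_{\beta_2}h_2$ and $\beta_1+\beta_2\leq\beta$. The vector $z_2$ is $\nabla_vh_2'$, or $vh_2'$, or a bounded vector times $h_2'$, and $z_3$ is formed from $h_3$ in the same way. Put $|z|_v^2=\sigma(v)z\cdot z$. By Lemma \ref{lem:quoted}(i), the $L^2_v$ norms of $w^\ell|z_2|_v$ and $w^\ell|z_3|_v$ are bounded by $C|h_2'|_{\sigma,\ell}$ and $C|h_3|_{\sigma,\ell}$. Moreover,
\[
A:=|\mu^{-\frac14}F_1|\lesssim\min\{|h_1|_{X_{|\beta_1|}},|h_1|_{Y_{|\beta_1|}}\}.
\]

For the first type of term, use $|\Pi_{v-v_*}z|\lesssim\langle v_*\rangle w(v)^{-1/2}|z|_v$ and the Cauchy-Schwarz inequality in $v_*$. Since $|v|^{\gamma+2}\in L^2_{\rm loc}$, this gives $|(\phi*F_1)z_2\cdot z_3|\lesssim A|z_2|_v|z_3|_v$.

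For the second type, $|\operatorname{div}\phi(v)|=2|v|^{\gamma+1}$. The region $|v-v_*|\geq1$ contributes at most
\[
CA\langle v\rangle^{\gamma+1}|h_2'||z_3|\lesssim Aw^{\frac12}|h_2'||z_3|_v
\]
pointwise in $v$. On $|v-v_*|\leq1$ the kernel lies in $L^{6/5}$. By Young's inequality, this part of the convolution is $\mu^{1/8}$ times a function of $L^3$ norm $O(A)$. H\"older's inequality in $L^3\times L^6\times L^2$ and the embedding $H^1\subset L^6$ finish the estimate. Finally, $|h_2'|_{\sigma,\ell}\leq|h_2|_{Y_{|\beta_2|}}$ because $w\leq1$.
\end{proof}

The last lemma is the usual small data local theory, cf.~\cite{Guo}. For a time interval $I$, let $\cX(I)$ be the space with norm
\[
\|\psi\|_{\cX(I)}^2=\sum_{|\alpha|\leq2}\Big(\operatorname*{ess\,sup}_I\|\partial^\alpha\psi\|_{X_{2-|\alpha|}}^2+\int_I\|\partial^\alpha\psi\|_{Y_{2-|\alpha|}}^2dt\Big).
\]

\begin{lemma}\label{lem:local}
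Let $\eta_0$ and $\Lambda^{-1}$ be small. The problem $DF=Q(F,F)$, $F(0)=\oM(0)$ has a solution $F=\oM+\sqrt\mu\psi$ on $[0,1]$ with $\|\psi\|_{\cX[0,1]}^2\lesssim\Lambda^{-1}$. If $\psi\in\cX[0,T]$ is a solution, $T\geq1$, and $\|\psi\|_{\cX[T-1,T]}$ is small, then $\psi$ extends to $[0,T+1]$ with
\[
\|\psi\|_{\cX[T,T+1]}^2\lesssim\|\psi\|_{\cX[T-1,T]}^2+\Lambda^{-1}.
\]
As long as $\sup_{t,x}|\psi|$ is small, $F\geq0$ and the solution is unique in $\cX$.
\end{lemma}

\begin{proof}
With $m_1=m(\bar U)-\sqrt\mu$, the equation reads
\[
D\psi-L\psi=S(\psi):=\Gamma(m_1,\psi)+\Gamma(\psi,m_1)+\Gamma(\psi,\psi)-Dm(\bar U),\qquad\psi(0)=0 .
\]
On an interval $I=[t_0,t_0+1]$, let $\|S\|_{\mathcal Z}$ be the sum over $|\alpha|\leq2$ of the $L^2(I\times\R;Z_{2-|\alpha|})$ norms of $\partial^\alpha S$.

The linear equation $D\psi-L\psi=S$ has coefficients independent of $(t,x)$ and is solved by the standard variational method. Lemma \ref{lem:quoted}(ii), Gronwall's inequality and the computation in Section \ref{sec:weighted} give
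\[
\|\psi\|_{\cX(I)}\lesssim\sum_{|\alpha|\leq2}\|\partial^\alpha\psi(t_0)\|_{X_{2-|\alpha|}}+\|S\|_{\mathcal Z}.
\]
In Lemma \ref{lem:gamma}, one of the two factors always carries at most one derivative, and we put that factor in $L^\infty_x$. Thus $\|\Gamma(\psi_1,\psi_2)\|_{\mathcal Z}\lesssim\|\psi_1\|_{\cX}\|\psi_2\|_{\cX}$. The terms with $m_1$ are bounded by $C(\eta_0+\Lambda^{-1})\|\psi\|_{\cX}$, and $\|Dm(\bar U)\|_{\mathcal Z}\lesssim\Lambda^{-1/2}$.

Consider the map that sends $\psi$ to the solution of the linear equation with source $S(\psi)$ and zero datum. On $[0,1]$ we restrict it to functions with $\psi(0)=0$ and $\psi_t(0)=-Dm(\bar U)|_{t=0}$. It preserves these conditions, and the derivatives of the image at $t=0$ up to order two are fixed functions of size $O(p)$. For the extension we restrict it to functions that agree with the given solution on $[0,T]$. In both cases the bounds above make it a contraction of a ball with the stated radius. The ball is nonempty: use $t\psi_t(0)$ in the first case, and $\psi(T+s)=4\psi(T-s/2)-3\psi(T-s)$ in the second.

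For uniqueness, the difference $d=\psi_1-\psi_2$ has the nonlinear source $\Gamma(\psi_1,d)+\Gamma(d,\psi_2)$. In the $L^2$ estimate the first term is absorbed. The second is handled by Gronwall's inequality, since $\sup_x|\psi_2|_\sigma\in L^2_t$.

For positivity, let $h=\max\{-F/\sqrt\mu,0\}$, so that $h\leq|\psi|$ pointwise and $h(0)=0$. As $\Gamma$ is a differential operator in its second argument, testing the equation with $-h$ gives
\[
\frac12\frac d{dt}\|h\|^2=(\Gamma(F/\sqrt\mu,h),h)=(Lh,h)-(\Gamma(h,\sqrt\mu),h)+(\Gamma(m_1+\psi,h),h)\leq C\|h\|^2 .
\]
Hence $h=0$.
\end{proof}

\end{document}
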